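\documentclass[aps,pre,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dimL}{\dim_{\rm L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Vallis system: global stability, localization of mean values,\\
and exact Lyapunov dimension for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Vallis model of the El Ni\~no--Southern Oscillation, Kuznetsov and Mokaev gave an upper estimate of the Lyapunov dimension of the global attractor. In this article the dimension is found exactly for all values of the three parameters. It equals the local Lyapunov dimension at the equilibrium with the smallest $|x|$, so Eden's conjecture holds for the whole family. It is also shown that the system is globally asymptotically stable whenever its equilibrium is unique, and that the mean value of every invariant measure lies in the convex hull of the equilibria. The proof is analytical. It combines this localization of mean values with two explicit state-dependent metrics for the adjoint linearized system.
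\end{abstract}

\maketitle

\section{Introduction}

The discovery of a chaotic attractor in a model of convection by E.~Lorenz \cite{Lorenz} raised the problem of finding the dimension of such sets. J.~Kaplan and J.~Yorke \cite{KY} proposed to express it through Lyapunov exponents, and A.~Douady and J.~Oesterl\'e \cite{DO} proved that a quantity of this kind, now called the \emph{Lyapunov dimension}, bounds the Hausdorff dimension from above. A.~Eden \cite{Eden} asked whether the Lyapunov dimension of a global attractor is attained at an equilibrium or on a periodic orbit. G.A.~Leonov introduced Lyapunov functions into dimension estimates \cite{Leonov91,Kuznetsov16}, which led to a positive answer and an exact formula for the Lorenz system \cite{Leonov02,LKKK,Leonov18}. Similar formulas are known in certain parameter domains for the Glukhovsky--Dolzhansky, Yang and Tigan systems \cite{GD,YT}. Each of these systems has a symmetry, and the dimension is attained at the symmetric equilibrium.

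An asymmetric relative of the Lorenz system is the El Ni\~no model of G.K.~Vallis \cite{Vallis}:
\begin{equation}\label{sys}
\begin{cases}
\dot x=By-C(x+p),\\
\dot y=xz-y,\\
\dot z=-xy-z+1,
\end{cases}
\qquad B,C>0,\quad p\in\mathbb R .
\end{equation}
A computer-assisted proof of chaos in this model is given in \cite{GI}. For its global attractor $\mathcal A$, N.V.~Kuznetsov and T.N.~Mokaev \cite[Theorem~1]{KM} stated the estimate
\begin{equation}\label{old}
\dimL\mathcal A\le 3-\frac{2(C+2)}{C+1+\sqrt{(C-1)^2+\frac{25}{4}B}} .
\end{equation}
For $B=102$, $C=3$, $p=0.83$ they obtained $2.58834\le\dimL\mathcal A\le2.65903$, where the lower bound is the local dimension at an equilibrium. If $p=0$, then \eqref{sys} is equivalent to the Lorenz system with $(\sigma,r,b)=(C,B/C,1)$, and Leonov's formula is the right-hand side of \eqref{old} with $4$ in place of $\frac{25}4$. For $p\ne0$ we know of no exact formula in the literature.

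Below we find $\dimL\mathcal A$ for all $B$, $C$ and $p$. We use three known ideas. Constant divergence reduces the problem to a bound on the smallest Lyapunov exponent, as for the Lorenz system (cf.\ \cite{EFT,LKKK}). Mean values can be bounded by sums of squares modulo time derivatives \cite{Goluskin}. The metric in the Leonov method may depend on the point \cite{PM,Kuznetsov16,Anikushin}; see also \cite{PG}, where dimension bounds at fixed parameters are computed by polynomial optimization. What is new is the exact localization of mean values for \eqref{sys}, and the construction of metrics that give sharp bounds at its asymmetric saddle.

\section{Equilibria and Lyapunov dimension of the Vallis system}

The substitution $(x,y,p)\mapsto(-x,-y,-p)$ preserves \eqref{sys}, so in the proofs we assume $p\ge0$. Put $r=B/C$ and $w=z+iy$. The last two equations become
\[
\dot w=1-(1-ix)w .
\]
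The equilibria $O_k=(x_k,y_k,z_k)$ are given by $z_k+iy_k=1/(1-ix_k)$, where $x_k$ is a real root of
\[
f(x)=x^3+px^2+(1-r)x+p .
\]
In the $w$-plane they lie on the circle $|w|^2=z$. All three roots of $f$ are real if and only if its discriminant is nonnegative, i.e.
\begin{equation}\label{disc}
4p^4-(r^2-20r-8)p^2\le4(r-1)^3 .
\end{equation}
For a real root $x_k$ and $R=rz_k=r/(1+x_k^2)$ we have
\begin{equation}\label{factor}
p=(R-1)x_k,\qquad f(x)=(x-x_k)(x^2+Rx_kx+1-R),\qquad f'(x_k)=(1+R)x_k^2+1-R .
\end{equation}
The Jacobian matrix $J$ of \eqref{sys} has constant trace $-(C+2)$. At $O_k$,
\begin{equation}\label{char}
\det(\lambda I-J)=(\lambda+C)\big((\lambda+1)^2+x_k^2\big)-B\,\frac{\lambda+1-x_k^2}{1+x_k^2},
\qquad \det J=-Cf'(x_k).
\end{equation}

Since $\frac{d}{dt}|w|^2=2z-2|w|^2\le1-|w|^2$, the set $\{|w|\le2,\ |x+p|\le3r\}$ absorbs all bounded sets. Thus \eqref{sys} generates a dynamical system $\{\varphi^t\}_{t\ge0}$ with a compact global attractor $\mathcal A$, which contains every compact invariant set.

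Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $D\varphi^t(u)$, $u=(x,y,z)$. For $j\in\{0,1,2\}$ and $j<\delta\le j+1$ put $\omega_\delta(t,u)=\sigma_1\cdots\sigma_j\sigma_{j+1}^{\delta-j}$. The Lyapunov dimension of a compact invariant set $K$ is \cite{Kuznetsov16}
\[
\dimL K=\inf_{t>0}\,\inf\{\delta\in(0,3]:\ \max_{u\in K}\omega_\delta(t,u)<1\}.
\]
For an ergodic invariant probability measure $\mu$ with Lyapunov exponents $\lambda_1\ge\lambda_2\ge\lambda_3$ put
\[
S_\delta(\mu)=\lambda_1+\dots+\lambda_j+(\delta-j)\lambda_{j+1},\qquad
d^{\rm KY}(\mu)=\inf\{\delta\in(0,3]:S_\delta(\mu)<0\}.
\]
The semi-uniform subadditive ergodic theorem \cite{Schreiber,SS} (see also \cite[Appendix~A]{Morris}), applied to the continuous subadditive family $\ln\omega_\delta$, states that
\[
\lim_{t\to\infty}\frac1t\max_{u\in K}\ln\omega_\delta(t,u)=\max_\mu S_\delta(\mu),
\]
where $\mu$ runs over the ergodic measures on $K$ and the maximum is attained. As $S_\delta$ is concave in $\delta$ and tends to zero as $\delta\to0$, this gives
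\begin{equation}\label{var}
\dimL K=\sup_\mu d^{\rm KY}(\mu).
\end{equation}
In particular, $\dimL O_k$ is given by the Kaplan--Yorke formula applied to the real parts $\lambda_i(O_k)$ of the eigenvalues of $J$ at $O_k$.

To state the result, introduce the function
\[
\Phi(m,a)=\frac{(m+1-C)(m^2+a^2)(1+a^2)}{m+a^2}.
\]
For $m\ge C+1$ it is strictly increasing and unbounded in $m$.

\begin{theorem}\label{main}
Let $B,C>0$ and $p\in\mathbb R$. Let $O_*$ be the equilibrium of \eqref{sys} with the smallest value of $|x|$, and denote this value by $a_*$. Then
\[
\dimL\mathcal A=\dimL O_* .
\]
More precisely, there are three cases.
\begin{enumerate}
\item[(i)] If \eqref{disc} fails, then $\mathcal A=\{O_*\}$ and $\dimL\mathcal A=0$.
\item[(ii)] If \eqref{disc} holds and $B<\Phi(C+1,a_*)$, then
$\dimL\mathcal A=1+\lambda_1(O_*)/|\lambda_2(O_*)|\in[1,2)$.
\item[(iii)] If \eqref{disc} holds and $B\ge\Phi(C+1,a_*)$, then
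\begin{equation}\label{formula}
\dimL\mathcal A=3-\frac{C+2}{m+1},
\end{equation}
where $m$ is the unique solution of $\Phi(m,a_*)=B$ with $m\ge C+1$.
\end{enumerate}
\end{theorem}

\section{Global stability and localization of mean values via Lyapunov functions}

\begin{lemma}\label{stab}
If system \eqref{sys} has only one equilibrium, then this equilibrium is globally asymptotically stable. If \eqref{disc} fails, the stability is exponential.
\end{lemma}

\begin{proof}
Let $O_k$ be the equilibrium. By \eqref{factor}, either \eqref{disc} fails and $4-4R-R^2x_k^2>0$, or $x_k$ is a triple root, in which case $x_k=0$ and $R=r=1$. In both cases $R\le1$. Put $(X,Y,Z)=u-O_k$ and
\[
V=\frac{2-R}{rB}X^2+Y^2+Z^2 .
\]
From $\dot X=BY-CX$, $\dot Y=-Y+xZ+z_kX$ and $\dot Z=-Z-xY-y_kX$ we get
\[
\tfrac12\dot V=-\Big(Y-\frac Xr\Big)^2-\Big(Z+\frac{y_kX}2\Big)^2-\frac{4-4R-R^2x_k^2}{4r^2}X^2 .
\]
In the first case this form is negative definite. In the second case it vanishes only on the line $X=Y$, $Z=0$, on which $\dot Z=-X^2$, and LaSalle's principle applies.
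\end{proof}

Let $\av{\cdot}$ denote the mean with respect to an invariant probability measure on $\mathcal A$. The time derivatives of $x$, $y$, $z$, $x^2$ and $|w|^2$ have zero means, so
\begin{equation}\label{means}
\av x=r\av y-p,\quad \av{xz}=\av y,\quad \av{xy}=1-\av z,\quad
\av{x^2}=r\av{xy}-p\av x,\quad \av{|w|^2}=\av z .
\end{equation}

\begin{lemma}\label{hull}
The point $(\av x,\av y,\av z)$ lies in the convex hull of the equilibria.
\end{lemma}

\begin{proof}
By Lemma~\ref{stab} we may assume that all roots of $f$ are real. By the first relation in \eqref{means} it suffices to consider $\av w$. For a root $x_k$ and $R=rz_k$ put
\[
\Pi_k=1-Rz+Rx_ky,\qquad \Lambda_k=x+Rx_k-R(y+x_kz).
\]
Then
\[
\Pi_k^2+\Lambda_k^2=rR|w|^2+1+(x+Rx_k)^2-2Rz+2Rx_ky-2R(x+Rx_k)(y+x_kz).
\]
By \eqref{means}, the mean of this expression is
\[
\big[1+r-2R+R^2x_k^2-p(2Rx_k-p)\big]+\big[r(2Rx_k-p)-2R^2x_k\big]\av y+\big[rR-r-2R^2x_k^2\big]\av z .
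\]
Substitute $p=(R-1)x_k$ and $r=R(1+x_k^2)$. The three brackets become $f'(x_k)$, $Rx_kf'(x_k)$ and $-Rf'(x_k)$. Hence
\begin{equation}\label{sos}
f'(x_k)\av{\Pi_k}=\av{\Pi_k^2+\Lambda_k^2}\ge0 .
\end{equation}

At the point $w=1/(1-ix)$ the affine function $\Pi_k$ equals $(x^2+Rx_kx+1-R)/(1+x^2)$. If the roots are simple, then by \eqref{factor} the functions $\Pi_k/(z_kf'(x_k))$ are the barycentric coordinates of the triangle formed by the equilibria. Their means are nonnegative by \eqref{sos}.

If $x_k$ is a multiple root, then \eqref{sos} gives $\Pi_k=0$ almost everywhere. So $\av w$ lies on the line $\Pi_k=0$, which meets the circle $|w|^2=z$ exactly at the equilibria. Since $|\av w|^2\le\av{|w|^2}=\av z$, it also lies in the closed disc bounded by this circle.
\end{proof}

Suppose now that $p>0$ and \eqref{disc} holds. Since $f(0)>0$, there is a negative root. For this root \eqref{factor} gives $R<1$, so the other two roots have positive sum and product. Write the roots as $x_3<0<x_1\le x_2$. Both their sum and their product equal $-p$. Using this and \eqref{factor} with $k=1$, we obtain
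\[
|x_3|(1-x_1x_2)=x_1+x_2,\qquad |x_3|=x_2+\frac{rx_1}{1+x_1^2}.
\]
Therefore $a_*=x_1\in(0,1)$ and $|x_3|\ge b_0(a_*)$, where
\[
b_0(a)=\max\Big\{\frac{2a}{1-a^2},\ \frac{ra}{1+a^2}\Big\}
\]
is strictly increasing on $(0,1)$. The affine function
\[
L_a=\big(1+ab_0(a)\big)z+\big(a-b_0(a)\big)y-1
\]
equals $(a-x)(x+b_0(a))/(1+x^2)$ at $w=1/(1-ix)$. At every equilibrium it is thus nonpositive if $a=a_*$, and negative if $0<a<a_*$. By Lemma~\ref{hull},
\begin{equation}\label{L}
\av{L_{a_*}}\le0,\qquad \av{L_a}<0\quad\text{for }0<a<a_* .
\end{equation}

\section{Estimation of the smallest Lyapunov exponent via state-dependent metrics}

The adjoint linearized system $\dot\psi=-J^{\top}\psi$ has the fundamental matrix $((D\varphi^t)^{-1})^{\top}$, so its largest Lyapunov exponent is $-\lambda_3$. With $\Psi=\psi_2+i\psi_3$ it reads
\begin{equation}\label{adj}
\dot\psi_1=C\psi_1-\re(w\Psi),\qquad \dot\Psi=-B\psi_1+(1-ix)\Psi .
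\end{equation}
First take the constant metric $P=B\psi_1^2+|\Psi|^2$, which corresponds to the one used for the Lorenz system in \cite{LKKK}. Then
\[
\tfrac12\dot P=BC\psi_1^2+|\Psi|^2-B\psi_1\re\big((1+w)\Psi\big)
\le\tfrac12\Big(C+1+\sqrt{(C-1)^2+B|1+w|^2}\Big)P .
\]
Birkhoff's theorem, Jensen's inequality and \eqref{means} give, for every ergodic measure,
\begin{equation}\label{iso}
-\lambda_3\le\tfrac12\Big(C+1+\sqrt{(C-1)^2+B(1+3\av z)}\Big).
\end{equation}
This suffices for $p=0$. For $p\neq0$ the main step is the following estimate, in which $a$ need not be a root of $f$.

\begin{proposition}\label{key}
Let $0<a<1$, $m\ge C+1$ and $\Phi(m,a)=B$. Then there is $\kappa>0$ such that every ergodic measure on $\mathcal A$ satisfies
\[
-\lambda_3\le m+1+\kappa\av{L_a}.
\]
\end{proposition}

The rest of this section proves Proposition~\ref{key}.

\subsection{Reduction to a pointwise inequality}

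Put
\begin{gather*}
n=m+ia,\qquad M=m^2+a^2,\qquad q=m+a^2,\qquad \rho=1+a^2,\qquad d=m+1-C,\\
\beta=\frac{(1+ia)\bar n}{q}=1+i\,\frac{a(m-1)}q,\qquad D=m^2-2m-a^2 .
\end{gather*}
Then $m>1$, $2\le d<m+1$ and $B=d\rho M/q$. Introduce the variables
\[
W=(1-ia)w-1,\qquad \eta=e^{-(m+1)t}\psi_1,\qquad \zeta=-\frac nB\,e^{-(m+1)t}\Psi,\qquad \chi=(1+W)\zeta .
\]
From \eqref{adj} we get $\dot\zeta=n\eta-(m+ix)\zeta$ and
\begin{equation}\label{red}
\dot\eta=d\re\big(\beta(\chi-\eta)\big),\qquad
\dot\chi=n(\eta-\chi)+nW\eta-(1-ia)W\zeta,\qquad
\tfrac12\tfrac{d}{dt}|\zeta|^2=\re\big(n(\eta-\zeta)\bar\zeta\big).
\end{equation}
The variable $x$ does not appear in \eqref{red}, because it rotates $w$ and $\zeta$ in opposite directions.

We shall construct a positive definite quadratic form $P$ in $(\eta,\zeta)\in\mathbb R\times\mathbb C$, with coefficients polynomial in $y,z$, such that
\begin{equation}\label{goal}
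\tfrac12\dot P\le\big(\re(gW)+\gamma|W|^2\big)P .
\end{equation}
The constants $g=g_1+ig_2$ and $\gamma$ will satisfy
\begin{equation}\label{adm}
g_1,g_2>0,\qquad \gamma\le\frac{bg_1-g_2}{a+b}\quad\text{for some } b\in(0,b_0(a)].
\end{equation}

This implies the proposition. Indeed, the fraction in \eqref{adm} increases with $b$, so in \eqref{goal} we may replace $\gamma$ by the value $\gamma_0$ of this fraction at $b=b_0(a)$. With $\kappa=(ag_1+g_2)/(a+b_0(a))>0$ we have
\[
\re(gW)+\gamma_0|W|^2=\kappa L_a+\gamma_0\rho\,(|w|^2-z).
\]
To check this, note that the difference of the two sides is affine in $(y,z)$, and that it vanishes at all points $w=1/(1-ix)$, where $W=i(x-a)/(1-ix)$. The last term has zero mean by \eqref{means}. On $\mathcal A$ the form $P$ is uniformly equivalent to $e^{-2(m+1)t}|\psi|^2$, so \eqref{goal} and Birkhoff's theorem give the required bound.

The choice of $P$ depends on the sign of $D$.

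\subsection{The case $D>0$}

Here $m>2$. Put $\xi=\re(\beta\chi)$ and
\[
P=c_1\eta^2+|\zeta|^2+c_2\xi^2,\qquad c_1=\frac{(m-1)q}{\rho d},\qquad c_2=\frac{Dq}{\rho M}.
\]
Let $U=\zeta-\eta$ and $v=\xi-\eta$. Using $\rho m+M=(m+1)q$, we obtain from \eqref{red}
\[
\dot\eta=dv,\qquad
\tfrac12\tfrac d{dt}|\zeta|^2=-\eta\re(nU)-m|U|^2,\qquad
\dot\xi=\frac\rho q\re(\bar nU)-(m+1)v+\frac Mq\,\eta\re\big((1+ia)W\big).
\]
The coefficients $c_1,c_2$ are chosen so that
\[
c_1d-(m+1)c_2=\frac{2mq}M,\qquad n-\frac{c_2\rho}{q}\,\bar n=\frac{2mq}M\,\beta .
\]
Since $v-\re(\beta U)=\re(\beta W\zeta)$, it follows that
\[
\tfrac12\dot P=-Q+\eta\big[\re(h_1W\zeta)+\xi\re(h_2W)\big],
\]
where
\[
h_1=\frac{2mq}M\beta,\qquad h_2=\frac D\rho(1+ia),\qquad
Q=m|U|^2-\frac DM\,v\re(\bar nU)+(m+1)c_2v^2 .
\]
Let $\Gamma=3m/4$. The inequality $Q\ge\Gamma(|U|^2+c_2v^2)$ holds provided that $D\rho/q\le m(m+4)/4$. This is so, because $D\rho/q\le2(m-2)$ and $m^2-4m+16>0$.

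Equip $\mathbb C\times\mathbb R$ with the real scalar product whose norm is $\|(\zeta,\xi)\|^2=|\zeta|^2+c_2\xi^2$, and put
\[
\mathbf v=(\zeta,\xi),\qquad \mathbf e=(1,1),\qquad \mathbf h=\big(\overline{h_1W},\ \re(h_2W)/c_2\big).
\]
We have shown that
\[
\tfrac12\dot P\le-\Gamma\|\mathbf v-\eta\mathbf e\|^2+\eta\,(\mathbf h,\mathbf v),
\qquad\text{where}\qquad
\|\mathbf h\|^2\le\Big(\frac{4m^2\rho}M+\frac{DM}q\Big)|W|^2 .
\]
Let $\mathbf e'=\mathbf e+\mathbf h/(2\Gamma)$, $P_0=c_1+\|\mathbf e\|^2$ and $\vartheta=(c_1+\|\mathbf e'\|^2)/P_0>0$. Expanding the squares gives
\[
\Gamma(\vartheta-1)P+\Gamma\|\mathbf v-\eta\mathbf e\|^2-\eta\,(\mathbf h,\mathbf v)
=\frac\Gamma\vartheta\Big(\|\vartheta\mathbf v-\eta\mathbf e'\|^2+c_1(\vartheta-1)^2\eta^2\Big)\ge0 .
\]
As $\Gamma(\vartheta-1)P_0=(\mathbf h,\mathbf e)+\|\mathbf h\|^2/(3m)$, inequality \eqref{goal} holds with
\[
g=\frac{h_1+h_2}{P_0},\qquad \gamma=\frac1{3P_0}\Big(\frac{4m\rho}M+\frac{DM}{mq}\Big).
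\]
Clearly $g_1,g_2>0$. For $b=2a/(1-a^2)\le b_0(a)$ we find
\[
\frac{bg_1-g_2}{a+b}=\frac1{(3-a^2)P_0}\Big(\frac{2m(m+1)\rho}M+D\Big)\ge\gamma ,
\]
since $m\ge1$ and $M\le mq$. Thus \eqref{adm} holds.

\subsection{The case $D\le0$}

Here $1<m<1+\sqrt2$. Put
\[
H=m^2-a^2+2ma^2,\quad \tau=\frac{dH}{qM},\quad s=-\frac{aD}H,\quad \varepsilon=\tau s,\quad
\theta=\frac\tau{1+\tau},\quad \alpha=\frac am ,
\]
so that $d\beta=(\tau-i\varepsilon)n$. These parameters satisfy
\begin{equation}\label{par}
0\le s\le\frac\alpha m,\qquad \tau M\ge2m,\qquad \varepsilon M\le2a,\qquad
m\varepsilon\le\frac{2\alpha}{1+\alpha^2}\le1 .
\end{equation}
The first bound follows from $H+m^2D=(m^2-a^2)(m-1)^2\ge0$. The second follows from $d\ge2$ and $H-mq=a^2(m-1)\ge0$. For the third we use $d,q\le m+1$:
\[
\varepsilon M=ad\Big(1-\frac{m(m-1)}q\Big)\le a\big(m+1-m(m-1)\big)=a\big(2-(m-1)^2\big).
\]
The fourth follows from the third. Define also
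\[
l=m+as+i(a+s),\qquad k=l-isn=m+2as+i\big(a-(m-1)s\big),\qquad k_0=1+2\alpha s .
\]
In this case we take
\[
\xi=\eta+\varepsilon\im\chi,\qquad P=\frac{\xi^2}\tau+|\zeta|^2,\qquad g=\theta k,\qquad \gamma=\theta k_0 .
\]

\emph{Step 1: condition \eqref{adm}.} By \eqref{par}, $0<\im k\le a$. Since $r/\rho=dM/(qC)\ge2/(m-1)$, the number $b=2a/(m-1)$ does not exceed $b_0(a)$. For this $b$,
\[
\frac{b\re k-\im k}{a+b}\ge\frac{2\re k-m+1}{m+1}=1+\frac{4as}{m+1}\ge k_0 .
\]

\emph{Step 2: reduction of \eqref{goal} to a scalar inequality.} Put
\[
U=\zeta-\xi,\qquad A=W\xi,\qquad T=W\zeta,\qquad E=\im(U+T),\qquad F=\re(\bar nU)+s\im(nA).
\]
Then $\chi=\xi+U+T$ and $\eta=\xi-\varepsilon E$. From \eqref{red},
\[
\dot\xi=\tau\re\big(n(\chi-\eta)\big)+\varepsilon\im\big(nW\eta-(1-ia)T\big).
\]
Since $l=n+is(1-ia)$, this gives
\[
\tfrac12\dot P=\xi\re(lT-isnA)-m|U|^2-\varepsilon EF .
\]
The right-hand side of \eqref{goal} equals
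\[
(1-\theta)\big(\xi\re(kA)+k_0|A|^2\big)+\theta\big(\xi\re(kT)+\re(kT\bar U)+k_0|T|^2\big).
\]
Let $\mathcal F$ be this expression minus $\frac12\dot P$. We must show that $\mathcal F\ge0$. Put $k'=l+i\varepsilon n$. Then $(1-\theta)k+isn=l-\theta k=(1-\theta)k'$ and $\xi(A-T)=-AU$, so
\[
\mathcal F=(1-\theta)\big(k_0|A|^2-\re(k'AU)\big)+\theta\big(k_0|T|^2+\re(kT\bar U)\big)+m|U|^2+\varepsilon EF .
\]
Complete the squares by setting $A_0=\bar A-k'U/(2k_0)$ and $T_0=T+\bar kU/(2k_0)$. Since $(1-\theta)|k'|^2+\theta|k|^2=|l|^2+s\varepsilon M$, we obtain $\mathcal F=\mathcal H+\varepsilon EF$, where
\[
\mathcal H=k_0(1-\theta)|A_0|^2+k_0\theta|T_0|^2+\frac\Delta{4k_0}|U|^2,\qquad
\Delta=4mk_0-|l|^2-s\varepsilon M .
\]
By \eqref{par} we have $\rho s^2\le2as\le2/m^2$, and hence
\begin{align*}
\Delta&\ge4m-m^2-a^2+2(2-m)as-\rho s^2\ \ge\ 2+(m-1)(3-m-2as)\\
&\ge2+\frac{(m-1)^2(2+2m-m^2)}{m^2}\ \ge\ 2 .
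\end{align*}
In the new variables,
\[
F-mE=\re\Big(is\bar nA_0+imT_0+\frac{mN}{2k_0}U\Big),\qquad
N=\frac{\bar n}m(2k_0+isk')+i(2k_0-\bar k).
\]
The inequality $4mEF\ge-(F-mE)^2$ and the Cauchy--Schwarz inequality now give
\[
-\varepsilon EF\le\frac{\mathcal H}{4k_0}
\Big[m(s+\varepsilon)\Big(1+\frac{s\varepsilon M}{m^2}\Big)+\frac{m\varepsilon|N|^2}\Delta\Big].
\]
It suffices to show that each of the two terms in the square brackets is at most $2k_0$. For the first this follows from \eqref{par}, as $m(s+\varepsilon)\le2$ and $s\varepsilon M/m^2\le2\alpha s$. For the second, by \eqref{par} and $\Delta\ge2$, it is enough to prove that
\begin{equation}\label{N}
|N|^2\le\Omega:=2(1+\alpha^2)\Big(\frac1\alpha+2s\Big).
\end{equation}

\emph{Step 3: proof of \eqref{N}.} Multiplying out, we find
\begin{align*}
\re N&=2+4\alpha s-a+(m-1)s-(1-a\alpha)s^2-\frac{\tau M}{m}s^2,\\
\im N&=2(1+2\alpha s)(1-\alpha)-m+ms(1-\alpha)^2+(m+1)\alpha s^2 .
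\end{align*}
By \eqref{par} we have $s\le\alpha$, $(m-1)s\le a-\alpha$ and $2s^2\le\tau Ms^2/m\le2\alpha s$. Put $\nu=\alpha-s\in[0,\alpha]$ and $N_0=2-\alpha+2\alpha^2$. Then
\[
0<\re N\le2-\alpha+4\alpha s-2s^2=N_0-2\nu^2 .
\]
Since $N_0-\nu^2\ge1+\alpha^2$, we get $(\re N)^2\le N_0^2-4(1+\alpha^2)\nu^2$. Using $4\nu^2-4\nu\ge-1$, we conclude that
\begin{equation}\label{ReN}
\Omega-(\re N)^2\ge(1+\alpha^2)\Big(\frac2\alpha+4\alpha-1\Big)-N_0^2
=1+\frac{2(1-\alpha)}\alpha\Big[(1-\alpha+\alpha^2)^2+\alpha^4\Big].
\end{equation}
For the imaginary part, the bounds $\alpha<1/m$, $ms\le\alpha$ and $(m+1)s^2\le2\alpha^2$ give
\[
2-\frac2m-m\ \le\ \im N\ \le\ 2(1+2\alpha^2)(1-\alpha)-1+\alpha(1-\alpha)^2+2\alpha^3=1-\alpha(1-\alpha)^2 .
\]
If $m\le2$, then $|\im N|\le1$, and \eqref{N} follows from \eqref{ReN}. If $2<m<1+\sqrt2$, then $(\im N)^2<(13/10)^2<2$. In that case $\alpha<1/2$, so the right-hand side of \eqref{ReN} exceeds $1+2\cdot\frac9{16}>2$, and \eqref{N} follows again.

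Thus \eqref{goal} and \eqref{adm} hold for either sign of $D$, and Proposition~\ref{key} is proved. \qed

\section{Exact Lyapunov dimension of the global attractor}

\begin{proof}[Proof of Theorem~\ref{main}]
Case (i) follows from Lemma~\ref{stab}. Suppose that \eqref{disc} holds. Then $a_*$ is the middle root of $f$, counting multiplicities. It equals $0$ for $p=0$ and lies in $(0,1)$ for $p>0$.

\emph{Case (iii).} Every ergodic measure satisfies $-\lambda_3\le m+1$. For $p>0$ this follows from Proposition~\ref{key} with $a=a_*$ and from \eqref{L}. For $p=0$ it follows from \eqref{iso}, because $\av z\le1$ and $m(m+1-C)=B$. By \eqref{char}, the equation $\Phi(m,a_*)=B$ says that $-(m+1)$ is an eigenvalue at $O_*$. Hence $\lambda_3(O_*)=-(m+1)$. For $2\le\delta\le3$ we therefore have
\[
S_\delta(\mu)=-(C+2)-(3-\delta)\lambda_3\le-(C+2)+(3-\delta)(m+1),
\]
with equality for the measure concentrated at $O_*$. The right-hand side vanishes at $\delta=3-(C+2)/(m+1)\ge2$. Now \eqref{var} gives \eqref{formula} and $\dimL\mathcal A=\dimL O_*$.

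\emph{Case (ii).} We claim that every ergodic measure satisfies $-\lambda_3<C+2$, i.e.
\begin{equation}\label{two}
\lambda_1+\lambda_2<0 .
\end{equation}
If $B>2(C+1)=\Phi(C+1,0)$, then by continuity $\Phi(C+1,a)=B$ for some $a\in(0,a_*)$. The claim follows from Proposition~\ref{key} with this $a$ and $m=C+1$, together with the strict inequality in \eqref{L}. If $B\le2(C+1)$, then either $B<2(C+1)$ or $a_*>0$. Lemma~\ref{hull} gives $\av z\le1/(1+a_*^2)$, so $B(1+3\av z)<8(C+1)$, and the claim follows from \eqref{iso}.

Since $f'(a_*)\le0$, by \eqref{char} there is a nonnegative eigenvalue at $O_*$. With \eqref{two} this gives
\[
\dimL O_*=1+\lambda_1(O_*)/|\lambda_2(O_*)|\in[1,2).
\]
Any other equilibrium corresponds to a simple outer root of $f$, so $\det J<0$ there. By \eqref{two}, two of its eigenvalues have negative real parts, and the sign of the determinant then forces the same for the third. Such an equilibrium has dimension $0$.

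An ergodic measure that is not concentrated at an equilibrium has a zero exponent in the direction of the flow. By \eqref{two} it has $\lambda_1=0>\lambda_2$, so $d^{\rm KY}(\mu)=1$. Hence the supremum in \eqref{var} is attained at $O_*$.
\end{proof}

We finish by comparing \eqref{formula} with \eqref{old}. For $m>C$, $m\ge1$ and $a>0$ one has $\Phi(m,a)>\Phi(m,0)=m(m+1-C)$. Therefore, in case (iii),
\[
\dimL\mathcal A\le3-\frac{2(C+2)}{C+1+\sqrt{(C-1)^2+4B}},
\]
with equality only for $p=0$, where Leonov's formula is recovered. In particular, estimate \eqref{old} is never attained in this case.

For $B=102$, $C=3$, $p=0.83$ we have $f(0)>0>f(0.03)$. So all roots are real, $a_*<0.03$ and $\Phi(4,a_*)<9<B$, and case (iii) applies. Here $a_*\approx0.025168$ and $m\approx11.146$, whence
\[
\dimL\mathcal A=3-\frac5{m+1}\approx2.58834 .
\]
Thus the lower end of the interval $[2.58834,\,2.65903]$ found in \cite{KM} is the true value. By the Douady--Oesterl\'e theorem, the value in Theorem~\ref{main} also bounds from above the Hausdorff dimension of every self-excited or hidden attractor of \eqref{sys}.

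\end{document}
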